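\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsfonts,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\MC}{\operatorname{MaxCut}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Optimal Sample Complexity for Max-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Bender and Krauthgamer that
$O(\varepsilon^{-2})$ random vertices suffice to estimate the Max-Cut value of an
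$n$-vertex graph with weights in $[0,1]$ within $\varepsilon n^2$.
We prove its general form, for arbitrary nonnegative weights and every positive sampling
distribution, and the constant in the error bound drops from $48$ to $3$.

The proof replaces the sampled vertices, one at a time, by cuts of the original graph
plus noise that does not depend on those cuts.
It uses only Jensen's inequality and the additivity of variance, and needs neither a
minimax theorem nor a contraction inequality.
The same argument gives the $O(\varepsilon^{-2}\log(2r))$ sample bound for Max-$r$-Cut.
\end{abstract}

\section{Introduction}

An instance of Max-Cut consists of a set $V$ of $n$ vertices and a symmetric matrix $A$
of nonnegative edge weights with zero diagonal. Its value is
\[
  \OPT=\MC(A):=\max_{S\subseteq V}\sum_{u\in S,\ v\notin S}A_{uv}.
\]
Computing this value is APX-hard~\cite{py91}, but when the weights lie in $[0,1]$ it can
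be approximated within $\varepsilon n^2$ in polynomial time for each fixed
$\varepsilon>0$~\cite{vega96,akk99}. This note is about the most direct way to reach that
accuracy: draw a few vertices at random, solve Max-Cut on the subgraph they induce, and
rescale.

\subsection{Vertex sampling for Max-Cut}

Every cut of the graph induces a cut of the sample with roughly the same rescaled value,
so the estimate is unlikely to be much too small. The hard direction is to show that it
is not much too large, even though the cut of the sample is chosen with the sample in
view. For almost two decades the best sample bound was
$O(\varepsilon^{-4})$~\cite{rv07,ms08}.

Two papers from November 2026 reach the optimal bound $O(\varepsilon^{-2})$.
Bender and Krauthgamer~\cite{bk26} treat independent draws from an arbitrary
distribution. They use a minimax theorem to pass from the quadratic objective to a
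family of linear ones. This family depends on the sample, so they enlarge it with the
help of a ghost sample, and then apply symmetrization and Ledoux--Talagrand contraction.
Bei and Wu~\cite{bw26} retain each vertex independently, and allow general multilinear
objectives. They pass to linear objectives by maximizing an auxiliary polynomial, and
continue with symmetrization, vector contraction, the Efron--Stein inequality, and
repeated halving of the sample.

Both proofs thus reduce the problem to the supremum of an empirical process, and then
bound that supremum by contraction. Is either step necessary?

\subsection{Our results}

We prove the main theorem of~\cite{bk26} without either step. Its most familiar case is
the following.

\begin{theorem}[Bounded weights, follows from Corollary~\ref{cor:bounded}]
\label{thm:intro}
Suppose that all weights lie in $[0,1]$. Let $X_1,\ldots,X_k$ be independent uniformly
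random vertices, and put $\widehat A_{ij}=(n/k)^2A_{X_iX_j}$ for $i,j\in[k]$. Then
\[
  \E\bigl|\MC(\widehat A)-\MC(A)\bigr|\le\frac{3n^2}{\sqrt k}.
\]
\end{theorem}

The general statement is Theorem~\ref{thm:main}. It has the same estimator and the same
error parameter as \cite[Theorem~2.1]{bk26}, makes no further assumption, and has $3$ in
place of $48$.

\paragraph{Extensions.}
The relative-error bounds of~\cite{bk26} for graphs of given average degree and for
metrics follow from the general statement (Corollary~\ref{cor:relative}). A small change
to the proof gives their bound for Max-$r$-Cut, with constant $4$ in place of $48\sqrt2$
(Theorem~\ref{thm:rway}). We do not revisit their lower bound or their algorithm for
recovering a cut.

\subsection{Our techniques}

Freeze all the samples but one, and ask of each vertex $v$ which side it would take if
it were the remaining sample. The answers form a cut of the \emph{original} graph, and
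the remaining sample, placed on its best side, is an unbiased estimate of that cut.
By convexity, we may trade the sample for this cut plus a noise term that carries a
random sign. The random sign erases the choice of side, so the noise is the same for
every cut. Once all the samples have been traded, we are optimizing over the original
graph with one explicit linear perturbation, and a variance calculation bounds its effect.

\subsection{Related work}

\paragraph{Earlier sample bounds.}
The first bound independent of $n$ is due to Goldreich, Goldwasser, and
Ron~\cite{ggr98}. Alon, Fernandez de la Vega, Kannan, and Karpinski~\cite{afkk03}
lowered it to $O(\varepsilon^{-4}\log(1/\varepsilon))$, and the bound
$O(\varepsilon^{-4})$ was proved by Rudelson and Vershynin~\cite{rv07} and by Mathieu
and Schudy~\cite{ms08}. The last of these is the closest in spirit to our proof. To
analyze a greedy algorithm, Mathieu and Schudy record the side that each vertex would
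take if it arrived next, and average these decisions over time into a fictitious cut.
We use the same device, with optimal decisions in place of greedy ones.

\paragraph{Symmetrization and replacement.}
Inequality~\eqref{eq:sym} below is the classical symmetrization inequality for a single
random vector (compare \cite[Lemma~6.3]{lt91}). Exchanging independent variables one at
a time goes back to Lindeberg~\cite{lin22}. It is also how contraction inequalities are
proved~\cite{lt91,maurer}, and it is combined with symmetrization in online
learning~\cite{rst10}. Absorbing a binary label into a random sign is likewise standard
in learning theory. Our contribution is to apply these steps to the cut objective
itself, in the form of Lemma~\ref{lem:replace}. The parameter $H$, its appearance through
second moments of row sums, and its estimates for particular sampling distributions all
come from~\cite{bk26}.

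\section{Sample Complexity for Max-Cut}
\label{sec:maxcut}

We first state the theorem and outline the argument (Section~\ref{sec:overview}). The
proof consists of a replacement lemma (Section~\ref{sec:replace}), its application to
the expected optimum (Section~\ref{sec:bias}), and a routine estimate for one fixed cut
(Section~\ref{sec:fixed}).

Throughout, $A\in\R^{V\times V}$ is symmetric and nonnegative with zero diagonal. Write
$d(v):=\sum_uA_{uv}$ and $D:=\sum_vd(v)=\one^\top A\one$, where $\one$ is the all-ones
vector. Given $k\ge1$ and a positive probability vector $p\in\R^V$, let
$X_1,\ldots,X_k$ be independent with distribution $p$. The sampled graph on $[k]$ and the
error parameter $H$ are defined by\footnote{In~\cite{bk26} this parameter is written as
$\sum_vp_v(\sum_up_uK_{uv}^2)^{1/2}$ with $K_{uv}=A_{uv}/(n^2p_up_v)$. Substituting for
$K$ gives the expression used here.}
\[
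  \widehat A_{ij}:=\frac{A_{X_iX_j}}{k^2p_{X_i}p_{X_j}},
  \qquad
  h_v:=\Bigl(\sum_{u\in V}\frac{A_{uv}^2}{p_u}\Bigr)^{1/2},
  \qquad
  H:=\frac1{n^2}\sum_{v\in V}h_v.
\]

\begin{theorem}[Expected error of the sampled optimum]\label{thm:main}
For all $A$, $p$, and $k$ as above,
\[
  \E\left|\frac{\MC(\widehat A)-\MC(A)}{n^2}\right|\le\frac{3H}{\sqrt k}.
\]
\end{theorem}

\begin{corollary}[Bounded weights]\label{cor:bounded}
If all weights lie in $[0,1]$ and $p_v\ge d(v)/n^2$ for all $v$, then $H\le1$. Hence, for
$\varepsilon,\delta\in(0,1)$ and $k\ge9\varepsilon^{-2}\delta^{-2}$,
\[
  \Prb\bigl(|\MC(\widehat A)-\MC(A)|\ge\varepsilon n^2\bigr)\le\delta.
\]
\end{corollary}

\begin{proof}
By Cauchy--Schwarz and $A_{uv}^2\le A_{uv}$,
\begin{equation}\label{eq:H}
  (n^2H)^2\le n\sum_vh_v^2\le n\sum_u\frac{d(u)}{p_u},
\end{equation}
which is at most $n^4$. Now use Theorem~\ref{thm:main} and Markov's inequality.
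\end{proof}

The corollary covers uniform sampling, $p_v=1/n$, and importance sampling,
$p_v=d(v)/D$. (Isolated vertices with $p_v=0$ can be deleted first. This affects neither
optimum, and the bound $\sum_vh_v\le n^2$ still holds with the original $n$.)

\subsection{Proof overview}
\label{sec:overview}

We represent the $i$-th sample by the vector $w_i:=e_{X_i}/p_{X_i}\in\R^V$, where $e_v$
is the standard basis vector of $v$. These vectors are independent and nonnegative, and
\begin{equation}\label{eq:w}
  \widehat A_{ij}=\frac{w_i^\top Aw_j}{k^2},
  \qquad
  \E w_i=\one,
  \qquad
  \E\bigl[(Aw_i)_v^2\bigr]=h_v^2.
\end{equation}
A cut of the sampled graph picks one of the two vectors $\pm w_i$ for each $i$. A cut of
the original graph is a vector $y\in\{\pm1\}^V$, and its value is $(D-y^\top Ay)/4$.

Let $\sigma_1,\ldots,\sigma_k$ be uniform random signs, independent of each other and of
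the sample. We show that the expected optimum does not decrease when the choice between
$\pm w_i$ is replaced by a choice among the vectors $y+2\sigma_iw_i$ with
$y\in\{\pm1\}^V$. The $k$ cuts chosen in this way average to a fractional cut of the
original graph, whose value is at most $\OPT$. All error terms are bounded by one fact:
if $\xi_j$ are at most $k$ independent real random variables with mean zero and variance
at most $h^2$, then
\begin{equation}\label{eq:var}
  \E\Bigl|\sum_j\xi_j\Bigr|\le\Bigl(\sum_j\E\xi_j^2\Bigr)^{1/2}\le\sqrt k\,h.
\end{equation}

\subsection{Replace each sample by a cut plus noise}
\label{sec:replace}

\begin{lemma}[Replacement]\label{lem:replace}
If $\Phi:(\R^V)^k\to\R$ is convex in each of its $k$ arguments separately, then
\[
  \E\max_{x\in\{\pm1\}^k}\Phi(x_1w_1,\ldots,x_kw_k)
  \le
  \E\max_{y^1,\ldots,y^k\in\{\pm1\}^V}
  \Phi(y^1+2\sigma_1w_1,\ldots,y^k+2\sigma_kw_k).
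\]
\end{lemma}

\begin{proof}
Suppose first that $k=1$. For each $v\in V$, choose $y_v\in\{\pm1\}$ to maximize
$\Phi(y_ve_v/p_v)$. The vector $y$ is deterministic, the maximum on the left is attained
at $W:=y_{X_1}w_1$, and $\E W=y$. Now $W$ is the midpoint of $y+2W$ and $-y$, while $-y$
is the mean of $y-2W$. Using convexity twice,
\begin{equation}\label{eq:sym}
  \E\Phi(W)
  \le\tfrac12\E\Phi(y+2W)+\tfrac12\Phi(-y)
  \le\tfrac12\E\Phi(y+2W)+\tfrac12\E\Phi(y-2W).
\end{equation}
Since $\{W,-W\}=\{w_1,-w_1\}$, the last expression equals $\E\Phi(y+2\sigma_1w_1)$, which
proves this case.

For general $k$ and $0\le t\le k$, let $M_t$ be the maximum of $\Phi(z_1,\ldots,z_k)$
subject to
\[
  z_i\in\{\pm1\}^V+2\sigma_iw_i\quad\text{for }i\le t,
  \qquad
  z_i\in\{\pm w_i\}\quad\text{for }i>t.
\]
Fix $t\ge1$ and condition on $(X_i,\sigma_i)$ for all $i\ne t$. The arguments $z_i$ with
$i\ne t$ now range over fixed finite sets, which are the same in $M_{t-1}$ and $M_t$.
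Maximizing over them leaves a fixed function of $z_t$, and it is convex because it is a
maximum of convex functions. Applying the case $k=1$ to this function and removing the
conditioning gives $\E M_{t-1}\le\E M_t$. Hence $\E M_0\le\E M_k$, which is the claim.
\end{proof}

\subsection{Bound the expected optimum}
\label{sec:bias}

\begin{lemma}[Upward bias]\label{lem:bias}
$\E\MC(\widehat A)\le\OPT+n^2H/\sqrt k$.
\end{lemma}

\begin{proof}
The function $\Phi(z_1,\ldots,z_k):=\sum_{i<j}(D-z_i^\top Az_j)$ is affine in each
argument. By~\eqref{eq:w},
\[
  2k^2\MC(\widehat A)
  =\max_{x\in\{\pm1\}^k}\sum_{i<j}\bigl(w_i^\top Aw_j-x_ix_j\,w_i^\top Aw_j\bigr).
\]
The first term of each summand does not involve $x$ and has mean $D$. Thus
$2k^2\,\E\MC(\widehat A)$ is the left side of Lemma~\ref{lem:replace} for this $\Phi$.
The quantity maximized on the right side expands as
\begin{equation}\label{eq:expand}
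  \Phi(y^1,\ldots,y^k)
  \;-\;2\sum_i(y^i)^\top\sum_{j\ne i}\sigma_jAw_j
  \;-\;4\sum_{i<j}\sigma_i\sigma_j\,w_i^\top Aw_j.
\end{equation}
The third term does not involve the cuts $y^i$ and has mean zero. For every choice of
the cuts, the second term is at most
$2\sum_i\sum_v\bigl|\sum_{j\ne i}\sigma_j(Aw_j)_v\bigr|$, and by \eqref{eq:w} and
\eqref{eq:var} the mean of this bound is at most $2k^{3/2}n^2H$.

For the first term, let $\bar y:=\frac1k\sum_iy^i\in[-1,1]^V$. Adding the nonnegative
terms with $i=j$ gives
\begin{equation}\label{eq:average}
  \Phi(y^1,\ldots,y^k)
  \le\frac12\sum_{i,j}\bigl(D-(y^i)^\top Ay^j\bigr)
  =\frac{k^2}2\bigl(D-\bar y^\top A\bar y\bigr)
  \le2k^2\,\OPT.
\end{equation}
For the last step, round the coordinates of $\bar y$ independently to signs with the same
means. As $A$ has zero diagonal, the resulting cut has expected value
$(D-\bar y^\top A\bar y)/4$, which is therefore at most $\OPT$. Add the three bounds and
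divide by $2k^2$.
\end{proof}

\subsection{Bound the fluctuation of a fixed cut}
\label{sec:fixed}

\begin{lemma}[A fixed set of edges]\label{lem:fixed}
Let $B$ be a symmetric matrix with $0\le B_{uv}\le A_{uv}$ for all $u,v$, and let
$Z:=k^{-2}\sum_{i<j}w_i^\top Bw_j$. Then $\E|Z-\E Z|\le n^2H/\sqrt k$.
\end{lemma}

\begin{proof}
Summing over ordered pairs and using the symmetry of $B$,
\[
  2k^2(Z-\E Z)
  =\sum_{i\ne j}\bigl(w_i^\top Bw_j-\one^\top B\one\bigr)
  =\sum_i(w_i+\one)^\top\sum_{j\ne i}B(w_j-\one).
\]
The vector $w_i+\one$ is nonnegative, has mean $2\cdot\one$, and is independent of the
inner sum. Coordinate $v$ of $B(w_j-\one)$ has mean zero and variance at most
$\E[(Bw_j)_v^2]\le h_v^2$. So \eqref{eq:var} gives
$2k^2\,\E|Z-\E Z|\le k\sum_v2\sqrt k\,h_v=2k^{3/2}n^2H$.
\end{proof}

\subsection*{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix an optimal cut of $A$, and obtain $B$ from $A$ by keeping only the edges that cross
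it. The variable $Z$ of Lemma~\ref{lem:fixed} is the value of the induced cut of the
sample, so $Z\le\MC(\widehat A)$ and $\E Z=(1-1/k)\OPT$. Therefore
\[
  |\MC(\widehat A)-\OPT|\le\bigl(\MC(\widehat A)-Z\bigr)+|Z-\E Z|+\frac{\OPT}k.
\]
Also $2\,\OPT\le D\le n^2H$, because $d(v)=\E(Aw_1)_v\le h_v$. Taking expectations and
using Lemma~\ref{lem:fixed},
\begin{equation}\label{eq:twosided}
  \E|\MC(\widehat A)-\OPT|
  \le\bigl(\E\MC(\widehat A)-\OPT\bigr)+\frac{n^2H}{\sqrt k}+\frac{n^2H}{k}.
\end{equation}
By Lemma~\ref{lem:bias}, this is at most $3n^2H/\sqrt k$.
\end{proof}

\subsection{Derive the relative-error bounds}

For completeness, we combine Theorem~\ref{thm:main} with the two remaining estimates of
$H$ from \cite[Section~2.5]{bk26}.

\begin{corollary}[Relative error]\label{cor:relative}
Suppose that $\bar d:=D/n>0$, and let $\eta:=\E|\MC(\widehat A)-\OPT|/\OPT$.
\begin{enumerate}
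  \item If all weights lie in $[0,1]$ and $\sum_vd(v)/p_v\le\lambda nD$, then
  $\eta\le12\sqrt{\lambda n/(\bar dk)}$. Both uniform and importance sampling allow
  $\lambda=1$.
  \item If the weights satisfy the triangle inequality and $p_v=d(v)/D$, then
  $\eta\le12\sqrt{2/k}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Averaging over all cuts shows that $\OPT\ge D/4$, so $\eta\le12n^2H/(D\sqrt k)$. In the
first case, \eqref{eq:H} gives $n^2H\le n\sqrt{\lambda D}$. In the second, averaging the
triangle inequality over the third vertex gives $A_{uv}\le(d(u)+d(v))/n$, and then by
Cauchy--Schwarz,
\[
  (n^2H)^2\le\sum_v\frac{h_v^2}{p_v}
  =D^2\sum_{u,v}\frac{A_{uv}^2}{d(u)d(v)}
  \le\frac{D^2}n\sum_{u,v}\Bigl(\frac{A_{uv}}{d(u)}+\frac{A_{uv}}{d(v)}\Bigr)
  =2D^2.\qedhere
\]
\end{proof}

\section[Sample Complexity for Max-r-Cut]{Sample Complexity for Max-$r$-Cut}
\label{sec:rway}

We now adapt the proof to $r\ge2$ parts, which yields \cite[Theorem~5.1]{bk26}. Let
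$\MC_r(A)$ be the largest total weight of edges joining different parts, over partitions
of $V$ into $r$ possibly empty parts. The sample and $H$ are unchanged, and logarithms
are natural.

\begin{theorem}[Expected error for $r$ parts]\label{thm:rway}
For all $A$, $p$, and $k$ as in Section~\ref{sec:maxcut} and every $r\ge2$,
\[
  \E\left|\frac{\MC_r(\widehat A)-\MC_r(A)}{n^2}\right|
  \le4H\sqrt{\frac{\log(2r)}k}.
\]
\end{theorem}

The only new feature is that each sample receives one random sign per part. Let
$\mathcal Y$ be the set of matrices in $\{0,1\}^{V\times r}$ with exactly one $1$ in each
row, and write $\langle\cdot,\cdot\rangle$ for the entrywise inner product. A matrix
$y\in\mathcal Y$ encodes a partition of value $(D-\langle y,Ay\rangle)/2$, and the matrix
$w_ie_\ell^\top$ encodes placing sample $i$ in part $\ell\in[r]$. In this section
$\sigma_1,\ldots,\sigma_k$ are uniform in $\{\pm1\}^r$, independent of each other and of
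the sample.

\subsection{Replace each sample by a partition plus noise}

\begin{lemma}[Replacement for $r$ parts]\label{lem:rreplace}
If $\Phi:(\R^{V\times r})^k\to\R$ is convex in each argument separately, then
\[
  \E\max_{x\in[r]^k}\Phi(w_1e_{x_1}^\top,\ldots,w_ke_{x_k}^\top)
  \le
  \E\max_{y^1,\ldots,y^k\in\mathcal Y}
  \Phi(y^1+2w_1\sigma_1^\top,\ldots,y^k+2w_k\sigma_k^\top).
\]
\end{lemma}

\begin{proof}
Replacing one argument at a time, exactly as in Lemma~\ref{lem:replace}, reduces the
claim to $k=1$. For each $v$, choose $\ell(v)\in[r]$ to maximize
$\Phi(e_ve_{\ell(v)}^\top/p_v)$. The maximum on the left is attained at
$W:=w_1e_{\ell(X_1)}^\top$, and $y:=\E W$ lies in $\mathcal Y$. Let $\tau$ be coordinate
$\ell(X_1)$ of $\sigma_1$. It is a uniform sign independent of $X_1$, and
$\E[w_1\sigma_1^\top\mid X_1,\tau]=\tau W$. Inequality~\eqref{eq:sym} used only convexity
and $\E W=y$, so together with Jensen's inequality it gives
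\[
  \E\Phi(W)\le\E\Phi(y+2\tau W)\le\E\Phi(y+2w_1\sigma_1^\top).\qedhere
\]
\end{proof}

\subsection*{Putting it together}

\begin{proof}[Proof of Theorem~\ref{thm:rway}]
Take $\Phi(z_1,\ldots,z_k):=\sum_{i<j}(D-\langle z_i,Az_j\rangle)$. Since
\[
  k^2\MC_r(\widehat A)=\max_{x\in[r]^k}\sum_{i<j}
  \bigl(w_i^\top Aw_j-\langle w_ie_{x_i}^\top,Aw_je_{x_j}^\top\rangle\bigr),
\]
the left side of Lemma~\ref{lem:rreplace} is $k^2\,\E\MC_r(\widehat A)$. The counterpart
of \eqref{eq:expand} is
\[
  \Phi(y^1,\ldots,y^k)
  -2\sum_i\Bigl\langle y^i,\sum_{j\ne i}Aw_j\sigma_j^\top\Bigr\rangle
  -4\sum_{i<j}(\sigma_i^\top\sigma_j)\,w_i^\top Aw_j.
\]
The third term again does not involve the $y^i$ and has mean zero. The second is at most
\[
  2\sum_i\sum_v\max_{\ell\in[r]}\Bigl(-\sum_{j\ne i}\sigma_{j\ell}(Aw_j)_v\Bigr).
\]
Given the sample, Lemma~\ref{lem:max} bounds the mean of each maximum by
$\bigl(2\log r\sum_{j\ne i}(Aw_j)_v^2\bigr)^{1/2}$. By Jensen's inequality and
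\eqref{eq:w}, its overall mean is at most $\sqrt{2k\log r}\,h_v$.
As in \eqref{eq:average}, the first term is at most
$\frac{k^2}2(D-\langle\bar y,A\bar y\rangle)\le k^2\MC_r(A)$, where now we round
$\bar y=\frac1k\sum_iy^i$ by placing each $v$ independently in part $\ell$ with
probability $\bar y_{v\ell}$. Altogether,
\[
  \E\MC_r(\widehat A)\le\MC_r(A)+2\sqrt{2\log r}\,\frac{n^2H}{\sqrt k}.
\]

The derivation of \eqref{eq:twosided} applies unchanged to $\MC_r$, with $B$ keeping the
edges between different parts of an optimal partition. The expected absolute error is
thus at most $(2\sqrt{2\log r}+2)\,n^2H/\sqrt k$. Finally,
$(2\sqrt{2\log r}+2)^2\le16\log r+8\le16\log(2r)$.
\end{proof}

\appendix

\section{A technical lemma}

The following standard bound, a case of Massart's finite-class lemma~\cite{massart}, is
needed only in Section~\ref{sec:rway}.

\begin{lemma}[Maximum of signed sums]\label{lem:max}
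Let $a\in\R^m$ and $r\ge2$, and let $\sigma_{j\ell}$, for $j\in[m]$ and $\ell\in[r]$, be
independent uniform signs. Then
$\E\max_\ell\sum_j\sigma_{j\ell}a_j\le\sqrt{2\log r}\,\|a\|_2$.
\end{lemma}

\begin{proof}
Assume $a\ne0$ and call the left side $\mu$. For $t>0$, Jensen's inequality gives
\[
  e^{t\mu}\le\sum_\ell\E e^{t\sum_j\sigma_{j\ell}a_j}
  =r\prod_j\cosh(ta_j)\le r\,e^{t^2\|a\|_2^2/2}.
\]
Take logarithms and set $t=\sqrt{2\log r}/\|a\|_2$.
\end{proof}

\end{document}
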